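\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[Shrinking Sasaki--Ricci Solitons of Arbitrary Dimension]{On the Structure of Gradient Shrinking Sasaki--Ricci Solitons of Arbitrary Dimension: Quasi-Regular Approximation and Global Splitting}
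\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete noncompact gradient shrinking Sasaki--Ricci solitons of any dimension, with no curvature bound and no assumption on the Reeb foliation. The cone over a nonflat soliton is shown to be a Zariski open subset of an affine variety, and the soliton is shown to deform with its Reeb field. Hence every soliton is a smooth limit of complete quasi-regular solitons. This answers, in all dimensions, a question which Chang, Lin and Qiu asked in dimension five. We extend their structure theorem for Reeb foliations which are not quasi-regular to all dimensions. We also extend their Naber-type splitting theorem to all dimensions, and weaken its hypothesis from nonnegative transverse bisectional curvature to nonnegative transverse Ricci curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

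Let $(M^{2n+1},\xi,\eta,\Phi,g)$ be a connected Sasakian manifold and $f$ a basic function on it. The pair is a gradient shrinking Sasaki--Ricci soliton, or a \emph{soliton} for short, if
\begin{equation}\label{eq:sol}
\Ric^T+\operatorname{Hess}^Tf=\lambda g^T,\qquad \lambda>0 .
\end{equation}
We always normalize $f$ by $R^T+|\nabla^Tf|^2=2\lambda f$, and we call the soliton \emph{nonflat} if $R^T\not\equiv0$. The flat models are the Heisenberg group $\mathbb H_n=\C^n\times\R$ and the Gaussian suspensions $M_{A,\ell}$, its quotients by $(z,x)\mapsto(Az,x+\ell)$ with $A\in U(n)$ and $\ell>0$. A suspension is \emph{irrational} if $A$ has infinite order.

Chang, Lin and Qiu \cite{CLQ1,CLQ2} studied complete noncompact solitons of dimension five. Their main structure theorem \cite[Theorem~1.7]{CLQ2} characterizes the flat models among the solitons which are not quasi-regular. Their splitting theorem \cite[Theorem~1.11]{CLQ2} treats nonnegative transverse holomorphic bisectional curvature. They ask whether every irregular soliton is a limit of quasi-regular ones \cite[Problem~1.1(2)]{CLQ2}. In this paper we remove the restriction on the dimension from both theorems, replace bisectional by Ricci curvature in the second, and answer the question affirmatively in every dimension.

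\textbf{The cone over a soliton: }Let $M$ be complete, noncompact and nonflat. Its automorphism group is compact. Fix a maximal torus $T$ in it, with Lie algebra $\ft$, and let $Y=M\times\R^+$ be the K\"ahler cone, with radial function $r$. A holomorphic function $h$ on $Y$ is \emph{homogeneous of weight} $\alpha\in\ft^*$ if $\zeta h=i\alpha(\zeta)h$ for all $\zeta\in\ft$. Let $\cA$ be the ring spanned by these functions.

\begin{theorem}\label{thm:alg}
The ring $\cA$ is finitely generated. If $h_1,\dots,h_m$ are nonconstant homogeneous generators, of weights $\alpha_1,\dots,\alpha_m$, then they map $Y$ biholomorphically onto
\[
\{x\in\operatorname{Spec}\cA\subset\C^m:\ x_j\neq0\text{ for some $j$ with }\alpha_j(\xi)>0\}.
\]
The critical set of $f$ is compact, and $M$ has finite topological type.
\end{theorem}

This is a Sasakian counterpart of the theorem of Sun--Zhang \cite{SZ} on smooth K\"ahler--Ricci shrinkers; see \cite{HZ,Wa1} for singular versions. As in those papers we compactify by symplectic cutting or reduction. No leaf space is needed here.

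\textbf{Quasi-regular soliton approximation: }Following \cite[Definition~5.2]{CLQ2}, a \emph{quasi-regular soliton approximation} of $M$ is a sequence of complete noncompact quasi-regular solitons with the same $\lambda$, whose metrics, Reeb fields and potentials converge to those of $M$ in the smooth pointed sense. It is \emph{developable} if every leaf space has a manifold as its universal orbifold cover.

The soliton equation provides a holomorphic volume form on $Y$, up to finite monodromy. Let $\gamma\in\ft^*$ be its weight, and put
\[
\Xi=\{\xi'\in\ft:\ \gamma(\xi')=\gamma(\xi),\ \ \alpha_i(\xi')\le0\text{ whenever }\alpha_i(\xi)\le0\}.
\]

\begin{theorem}\label{thm:deform}
Let $M^{2n+1}$ be a complete noncompact nonflat soliton. For every $\xi'\in\Xi$ sufficiently close to $\xi$ there is a $T$-invariant K\"ahler cone metric on the complex manifold $Y$, with Reeb field $\xi'$, whose link is a complete noncompact soliton with the same constant $\lambda$. As $\xi'\to\xi$, the radial functions converge to $r$ in $C^\infty_{\mathrm{loc}}(Y)$ and the solitons converge smoothly to $M$.
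\end{theorem}

\begin{corollary}\label{cor:approx}
Every complete noncompact soliton, of any dimension, admits a quasi-regular soliton approximation. If it is nonflat, it is also a smooth limit of complete nonflat irregular solitons.
\end{corollary}

In particular, the regular lifts of any non-Gaussian noncompact K\"ahler--Ricci shrinker deform into irregular solitons. On compact manifolds such deformations come from the implicit function theorem; see \cite{Pet}. Here nothing is known about the curvature at infinity, so we solve the equation on compactifications and pass to a limit. Compactifications of this kind were used for toric K\"ahler shrinkers in \cite{CHTX} and for orbifold surfaces in \cite{Wa2}.

\textbf{Reeb foliations which are not quasi-regular: }The Reeb foliation is \emph{globally developable} if its lift to the universal cover consists of the fibers of a submersion onto a Hausdorff manifold. For $n=2$ the next result is \cite[Theorem~1.7]{CLQ2}, where it is deduced from the classification of shrinker surfaces.

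\begin{theorem}\label{thm:irr}
Let $M^{2n+1}$ be a complete noncompact soliton which is not quasi-regular. The following are equivalent.
\begin{enumerate}
\item The Reeb foliation is globally developable.
\item Some quasi-regular soliton approximation of $M$ is developable.
\item $R^T\equiv0$.
\item $M$ is $\mathbb H_n$ or an irrational Gaussian suspension.
\item Either $\pi_1(M)$ is infinite or there is no closed Reeb orbit.
\end{enumerate}
If they fail, then $M$ is a smooth limit of quasi-regular solitons with nondevelopable leaf spaces, all of whose cones are biholomorphic to $Y$.
\end{theorem}

\textbf{Global splitting: }The \emph{Heisenberg product} $\C^k\times_{\mathrm H}N$ of $\C^k$ with a soliton $N$ is $\C^k\times N$ with
\[
\eta=\eta_N+\sum_j(x_j\,dy_j-y_j\,dx_j),\qquad g^T=|dz|^2+g_N^T,\qquad f=\tfrac\lambda2|z|^2+f_N .
\]

\begin{theorem}\label{thm:split}
Let $M^{2n+1}$ be a complete noncompact soliton with $\Ric^T\geq0$. Then $M$ is $\mathbb H_n$, or a Gaussian suspension, or
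\[
M\cong(\C^k\times_{\mathrm H}N)/\Gamma,\qquad 1\le k\le n-1,
\]
where $N$ is a compact simply connected soliton with $\Ric^T\geq 0$ and $\Gamma$ is a finite group of automorphisms acting freely.
\end{theorem}

Together with the classification of globally split solitons \cite[Theorem~6.2]{CLQ2}, this strengthens the known result already in dimension five.

\begin{corollary}
A complete noncompact five-dimensional soliton has $\Ric^T\ge0$ if and only if it is $\mathbb H_2$, a Gaussian suspension, or a finite free quotient of one of the solitons $\mathcal S_a$ on $\C\times\mathbb S^3$ constructed in \cite{CLQ2}.
\end{corollary}

The splitting and compactness theorems of \cite{Nab,MW,Ni,CHW,CLQ2} assume a sign on the curvature operator, the sectional curvature or the bisectional curvature. For toric K\"ahler shrinkers, splitting under $\Ric\geq0$ is due to Xu--Zhang \cite{XZ}. K\"ahler shrinkers with $\Ric\ge0$ are also studied in \cite{TC}. Our proof is a convexity argument in the spirit of Berndtsson \cite{Ber}.

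\begin{remark}
We do not determine which of the varieties in Theorem~\ref{thm:alg} carry a soliton, and we do not prove that $R^T$ is bounded in general. Thus parts (1) and (3) of \cite[Problem~1.1]{CLQ2} are not addressed here.
\end{remark}

\textbf{Organization.} Section~\ref{sec:pre} fixes conventions and treats the flat models. Theorems~\ref{thm:alg}, \ref{thm:deform}, \ref{thm:irr} and \ref{thm:split} are proved in Sections~\ref{sec:alg}, \ref{sec:approx}, \ref{sec:irr} and \ref{sec:split}, respectively. Section~\ref{sec:split} does not depend on Sections~\ref{sec:approx} and~\ref{sec:irr}.

\section{Preliminaries}\label{sec:pre}

\subsection{Sasaki--Ricci Solitons}

We refer to \cite{BG} for Sasakian geometry. By a $D$-homothety we take $\lambda=2$. Put $\omega=d\eta$ and let $\rho$ be the transverse Ricci form. Norms and traces of transverse forms are the complex ones of $\omega$. For a real basic function $u$ put
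\[
\Delta u=\tr_\omega\ddb u,\qquad \Delta_fu=\Delta u-\operatorname{Re}\langle\partial u,\partial f\rangle,
\]
and set $R=\tr_\omega\rho=R^T/4$, $t=f-n$ and $\mu=e^{-t}\eta\wedge\omega^n$. The soliton identities read
\begin{equation}\label{eq:id}
\rho+\ddb f=\omega,\qquad R+|\partial f|^2=f,\qquad \Delta_ft=-t,\qquad\Delta_fR=R-|\rho|^2 .
\end{equation}

Let $M$ be complete. We use three facts from \cite[Lemmas~3.2--3.4]{CLQ1}.
\begin{enumerate}
\item Either the closure of the Reeb flow in the isometry group is a compact torus, or the Reeb flow is a free proper $\R$-action.
\item Either $R>0$ or $R\equiv0$.
\item The function $f$ is proper on $M$ in the first case of (1), and on $M/\R$ in the second.
\end{enumerate}
The first two are proved there for all $n$. The third does not depend on $n$ either. Indeed, a geodesic minimizing the distance from a Reeb orbit closure is horizontal and satisfies the second variation inequality for $\Ric^T$, so the argument of Cao--Zhou \cite{CaZ} gives quadratic growth of $f$.

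\subsection{Transversely Flat Models}

\begin{lemma}\label{lem:exact}
A complete K\"ahler--Ricci shrinker with exact K\"ahler form has $R\equiv0$.
\end{lemma}

\begin{proof}
We use the normalization \eqref{eq:id}. The Killing field $V$ with $\iota_V\omega=-df$ preserves the proper function $f$, so its flow has compact closure. By averaging, $\omega=d\theta$ with $\mathcal L_V\theta=0$. Then $\theta(V)=f-a$ for a constant $a$. Hence $a$ is the only critical value of $f$, and $a=\min f$.

The gradient flow identifies the levels $\{f=s\}$, $s>a$, compatibly with $V$. On them the invariant forms $\theta_s=\theta/(s-a)$ satisfy $\theta_s(V)=1$, so they differ by basic forms. By Stokes' theorem $\int\theta_s\wedge(d\theta_s)^{n-1}$ does not depend on $s$, and $\operatorname{Vol}\{f<s\}=C(s-a)^n$. The mean of $f-a$ for the measure $e^{-f}\omega^n$ is therefore $n$. The mean of $f$ is also $n$, because $\Delta_ff=n-f$. So $a=0$, and $R$ vanishes at the minimum of $f$. Hence $R\equiv0$.
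\end{proof}

\begin{proposition}\label{prop:flat}
A complete soliton with $R\equiv0$ is $\mathbb H_n$ or a Gaussian suspension. A complete nonflat soliton has compact Reeb closure, proper potential and finite fundamental group.
\end{proposition}

\begin{proof}
If $R\equiv0$, then $\rho=0$ and the flow of $\nabla^Tf$ is a transverse homothety. A nonzero value of $|\mathrm{Rm}^T|$ would grow without bound along a backward trajectory. Such a trajectory stays in a sublevel of $f$, so $\mathrm{Rm}^T=0$. As in \cite[Proposition~5.1]{CLQ2}, Tanno's theorem identifies the universal cover with $\mathbb H_n$, with $f=|z|^2$. The deck group is a discrete subgroup of $U(n)\times\R$ acting freely, so it is trivial or generated by some $(A,\ell)$.

If the Reeb flow is a free proper $\R$-action, then $M\to M/\R$ has a section. The quotient then has exact K\"ahler form, and $R\equiv0$ by Lemma~\ref{lem:exact}. So if $M$ is nonflat, both $M$ and its universal cover have compact Reeb closure and proper potential. The deck group preserves the latter, and is therefore finite.
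\end{proof}

\subsection{The Cone and Its Torus Action}

Until the end of Section~\ref{sec:approx}, $M$ is complete, noncompact and nonflat. Its automorphism group preserves $f$ and is compact. The field $\xi$ and the contact vector field with Hamiltonian $f$ are central in its Lie algebra (see \cite[Proposition~5.3]{CLQ2}), so they lie in $\ft$. Let $c\in\ft$ be the element with $\eta(c)=t$.

Put $\phi_*=\log r^2$ and $\hat\zeta=-\frac12J\zeta$ for $\zeta\in\ft$. Then, for $T$-invariant functions $u$ on $M$,
\[
\omega=\ddb\phi_*,\qquad\hat\zeta\phi_*=\eta(\zeta),\qquad \mathcal L_{\hat\zeta}\omega=\ddb\eta(\zeta),\qquad\hat\zeta u=\langle\partial u,\partial\eta(\zeta)\rangle .
\]
A homogeneous function of weight $\alpha$ has $\hat\zeta\log|h|^2=\alpha(\zeta)$. We use the same symbol for $\hat\zeta$ and for its projection to $M$.

By \eqref{eq:id}, the volume form $e^{\phi_*}d\phi_*\wedge\mu$ on $Y$ has zero Ricci form. It equals $|\Omega|^2$ for a nowhere vanishing multivalued holomorphic volume form $\Omega$. A tensor power of $\Omega$ is single valued, because $\pi_1(M)$ is finite. Hence the weight $\gamma$ of $\Omega$ is rational. Moreover $\gamma(\xi)=1$, and differentiating along $\hat\zeta$ gives
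\begin{equation}\label{eq:gamma}
\Delta_f\eta(\zeta)+\eta(\zeta)=\gamma(\zeta).
\end{equation}
Put $\fa=\ker\gamma$, so that $c\in\fa$, and define $y:M\to\fa^*$ by $\langle b,y\rangle=\eta(b)$.

The moment map of $Y$ is proper as a map to the half-space $\{\alpha(\xi)>0\}$, so its image is convex and its fibers are connected \cite{LMTW}. Thus $y(M)$ is a closed convex set on which $\langle c,\cdot\rangle$ is proper and bounded below. It follows that $|y|\le Cf$. Since $\hat cf=|\partial f|^2\le f$, the flow $\Psi_\tau$ of $\hat c$ is complete, and
\begin{equation}\label{eq:flow}
f\circ\Psi_\tau\le e^\tau f\quad(\tau\ge0),\qquad\mathcal L_{\hat c}\mu=-t\mu .
\end{equation}
For large $C$ the Hamiltonians of $Cc\pm\zeta$ are proper and bounded below, so the fields $C\hat c\pm\hat\zeta$ are backward complete. They commute with $\hat c$. Hence every $\hat\zeta$ is complete, and $T^{\C}$ acts holomorphically on $Y$.

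\subsection{Two Weighted Estimates}

The first estimate is the transverse form of a standard inequality of Lichnerowicz and Futaki; compare \cite{FOW}. Variances are taken for normalized measures.

\begin{lemma}\label{lem:poincare}
Let $\varphi$ be smooth and $T$-invariant. Suppose that $\omega'=\omega+\ddb\varphi$ is uniformly equivalent to $\omega$ and that $\mu'=Ce^{-\varphi}\mu$ is a probability measure. For every invariant, locally Lipschitz, real $u\in L^2(\mu')$,
\begin{equation}\label{eq:poincare}
\Var_{\mu'}u\le\int|\partial u|^2_{\omega'}\,d\mu' .
\end{equation}
On invariant functions, $-\Delta_f$ has spectrum in $\{0\}\cup[1,\infty)$ and its kernel is the constants. The real invariant $L^2(\mu)$ solutions of $\Delta_fu=-u$ are the functions $\langle b,y\rangle$, $b\in\fa$.
\end{lemma}

\begin{proof}
Let $\Box=\bar\partial^*\bar\partial$ act on invariant complex functions, with the adjoint taken for $(\omega',\mu')$. By completeness and the usual cutoff argument, $\Box$ is essentially self-adjoint on compactly supported smooth functions. The weighted Ricci form of $\mu'$ is $\omega'$, so the Bochner--Kodaira formula gives
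\[
\|\Box u\|^2=\|\bar\partial u\|^2+\|\bar\nabla\bar\partial u\|^2
\]
on the domain of $\Box$. Hence the spectrum lies in $\{0\}\cup[1,\infty)$. A function in the kernel is invariant and transversely holomorphic, so it is constant along $\Psi_\tau$. Its modulus then has a local maximum on the minimum set of $f$, and it is constant. This proves \eqref{eq:poincare}.

For $\varphi=0$ we have $\Box=-\Delta_f$. If $\Box u=u$ with $u$ real, then $\bar\nabla\bar\partial u=0$. So $u$ is the Hamiltonian of an infinitesimal automorphism commuting with $T$. This field lies in $\ft$ by maximality, and in $\fa$ by \eqref{eq:gamma}.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $E\subset M$ be closed with relatively compact complement, and let $t\geq1$ on $E$. Let $Q$ be continuous and basic on $E$, with $Q_+\in L^2(E,\mu)$. If $Q$ is smooth and $\Delta_fQ\geq-Q$ wherever $Q>0$, then $Q\le t\sup_{\partial E}Q_+$ on $E$.
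\end{lemma}

\begin{proof}
For $b>\sup_{\partial E}Q_+$ put $q=(Q/t-b)_+$, extended by zero to $M$. Since $\Delta_ft=-t$, we have $\operatorname{div}(t^2e^{-f}\nabla q)\ge0$ where $q>0$. So for every cutoff $\chi$,
\[
\int\chi^2|\partial q|^2t^2\,d\mu\le4\int_E|\partial\chi|^2Q_+^2\,d\mu .
\]
By completeness $q$ is constant, hence zero.
\end{proof}

By an \emph{end} we mean a set $E=\bigcup_{\tau\ge0}\Psi_\tau(S)$ with relatively compact complement, where $S$ is a compact hypersurface transverse to $\hat c$. We use $\tau$ as a function on $E$. If $t\geq3$ on $S$, then \eqref{eq:flow} shows that every function which is $O(e^\tau)$ lies in $L^2(E,\mu)$.

\section{Algebraic Structure of the Cone}\label{sec:alg}

\subsection{Finite Generation}

We use two facts from birational geometry.
\begin{enumerate}
\item[(F1)] A klt pair, whose boundary need not be effective, has only finitely many exceptional divisors of discrepancy at most zero \cite[Proposition~2.36]{KM}.
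\item[(F2)] If $X$ is affine and klt for some effective boundary, then $\bigoplus_{l\ge0}H^0(X,lD)$ is finitely generated for every Weil divisor $D$ (\cite{BCHM}; see \cite[Theorem~92]{Kol}). In particular $\mathcal O(X\setminus D)$ is finitely generated if $D$ is effective.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
\emph{Step 1: cuts.} Call a primitive lattice vector $v\in\ft$ \emph{admissible} if $\gamma(v)>0$, the function $-\eta(v)$ is proper and bounded below, and $0$ is an attained regular value of it. For a large regular value $\Lambda$ of $t$, all rational directions near $\xi-c/\Lambda$ are admissible. Let $Y_v\subset Y$ be the open set of points whose $\hat v$-orbit meets $\{\eta(v)>0\}$. These sets cover $Y$.

Reduce the cone $Y\times\C$ at the level $r^2\eta(v)=|w|^2$ by the circle which acts through $v$ on $Y$ and with weight $-1$ on $w$. The result is the cone over a compact connected Sasakian orbifold. Adding the vertex gives a normal affine variety $X_v$, whose coordinate ring is spanned by its homogeneous holomorphic functions. To see this, choose a rational Reeb field and apply the orbifold Kodaira embedding theorem \cite{BG}. The Hamiltonian of $\xi$ is positive on the link, so nonconstant homogeneous functions on $X_v$ have $\alpha(\xi)>0$.

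The complement of the divisor $D_v=\{w=0\}$ in $X_v$ is $Y_v$. A holomorphic function $h$ of weight $\alpha$ on $Y_v$ corresponds to the invariant function $hw^{\alpha(v)}$. It is therefore rational on $X_v$, with order $\alpha(v)$ along $D_v$.

\emph{Step 2: extension.} Let $h$ be a nonconstant holomorphic function on $Y_v$ of weight $\alpha$, with $\alpha(v)\geq0$. We claim that it extends holomorphically by zero to $Y$. Along an orbit of $\hat v$ the derivative $\hat v\phi_*=\eta(v)$ is nondecreasing. On the orbit of a point $x_0\notin Y_v$ it stays below a negative constant, since $0$ is a regular value. So $r\to0$ along that forward orbit. The forward orbit of a nearby point $x\in Y_v$ meets $\{\eta(v)=0\}$ at the point $x'$ where $r$ is smallest, and $r(x')\to0$ as $x\to x_0$. Hence
\[
|h(x)|\le|h(x')|\le Cr(x')^{\alpha(\xi)}\longrightarrow0 .
\]
The extension is continuous, and it is holomorphic by Rad\'o's theorem.

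Thus $\mathcal O(X_v)=\bigoplus_{\alpha(v)\ge0}\cA_\alpha$, and there is a holomorphic map $Y\to X_v$ which is the identity on $Y_v$ and sends $Y\setminus Y_v$ to the vertex. If $h\in\cA_\alpha$ and $\alpha(\xi)>0$, then $\alpha(v)>0$ for all admissible $v$ whose direction is close to $\xi$. Consequently
\begin{equation}\label{eq:chart}
\{x\in Y:h(x)\ne0\}=\operatorname{Spec}\mathcal O(X_v)[1/h]=\operatorname{Spec}\cA[1/h].
\end{equation}
These affine charts cover $Y$, and any finitely many of them lie in a single $Y_v$.

\emph{Step 3: only finitely many divisors are missed.} Fix an admissible $v$. A power of $\Omega$ is a homogeneous, hence rational, pluricanonical form on $X_v$. In orbifold charts near $D_v$, the form $|\Omega|^2$ is $|w|^{2(\gamma(v)-1)}$ times a smooth volume form, so it is locally integrable. It is integrable at the vertex because $\gamma(\xi)>0$. This says that the pair $(X_v,-\operatorname{div}\Omega)$ is klt.

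An irreducible divisor of $Y$ contained in $Y\setminus Y_v$ meets a chart \eqref{eq:chart}, and so defines an exceptional divisor over $X_v$. Its discrepancy is zero, since $\Omega$ has no zeros or poles on $Y$. Distinct divisors of $Y$ give distinct valuations, because any two of them meet a common variety $Y_{v'}$. By (F1) there are finitely many. After replacing $v$, we may therefore assume that $Y\setminus Y_v$ has codimension at least two. Then $\cA=\mathcal O(X_v\setminus D_v)$ by Hartogs' theorem.

\emph{Step 4: conclusion.} Let $\Gamma$ be a cyclic subgroup of order $q\geq\gamma(v)$ in the circle generated by $v$. It fixes $D_v$ pointwise, and a power of $\Omega$ descends to $X_v/\Gamma$. There $-\operatorname{div}\Omega$ has coefficient $1-\gamma(v)/q\geq0$ along the image of $D_v$. Along any other divisor its coefficient is $1-1/e$, where $e$ is the ramification index. So $X_v/\Gamma$ is klt with an effective boundary, and $\cA^\Gamma$ is finitely generated by (F2). The ring $\cA$ is its integral closure in a finite field extension, so $\cA$ is finitely generated.

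The description of $Y$ now follows from \eqref{eq:chart}. At a critical point $x$ of $f$ the field $c-t(x)\xi$ vanishes. Choosing $j$ with $h_j(x)\neq0$ and $\alpha_j(\xi)>0$, we get
\begin{equation}\label{eq:crit}
t(x)=\alpha_j(c)/\alpha_j(\xi).
\end{equation}
So the proper function $f$ has finitely many critical values.
\end{proof}

\subsection{Monomials}

A \emph{monomial} is an expression $h=\prod h_i^{e_i}$ with real exponents $e_i\geq0$, not all zero, such that $\sum e_i\alpha_i(\xi)=0$. Its \emph{degree} is $d=\sum e_i\alpha_i(c)$. Away from its zeros, $h$ is locally a transversely holomorphic function on $M$, defined up to a constant of modulus one. Thus $|h|$ and $|\partial h|$ are well defined, and $|h|^2\circ\Psi_\tau=e^{d\tau}|h|^2$. For $\alpha_i(\xi)\le0<\alpha_j(\xi)$ let $h_{ij}=h_i^{\alpha_j(\xi)}h_j^{-\alpha_i(\xi)}$, and let $d_{ij}$ be its degree. Put
\[
Y_0=\{x\in Y:\ h_i(x)=0\text{ whenever }\alpha_i(\xi)\le0\}.
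\]
By Theorem~\ref{thm:alg}, $Y_0\cap M$ is compact. Part (3) of the next lemma is the transverse form of a known estimate; see \cite[Lemma~4.1]{Wa2}.

\begin{lemma}\label{lem:mono}
\begin{enumerate}
\item Every monomial has degree $d>0$ and satisfies $|h|^2\le Cf^d$.
\item The function $G=\sum|h_{ij}|^{2/d_{ij}}$ satisfies $G\circ\Psi_\tau=e^\tau G$ and $G\le Cf$, and vanishes exactly on $Y_0\cap M$. Moreover $\operatorname{Vol}\{f\le s\}\le Cs^n$ for $s\geq1$.
\item If $d\geq3$ and all nonzero exponents are at least $3$, then $|\partial h|^2\le Cf^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Backward trajectories approach the compact critical set of $f$, so $d\ge0$. If $d=0$, the plurisubharmonic function $|h|$ attains its maximum and is constant. Then some $h_i$ has no zeros. Its weight is nonzero, so $d\arg h_i$ has a nonzero period. This contradicts the finiteness of $\pi_1(M)$. For the bound, apply Lemma~\ref{lem:compare} to $Q=|h|^{2/d}$ on the end bounded by a high level of $f$. There $Q=O(e^\tau)$ and $\Delta_fQ\geq-\hat cQ=-Q$.

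(2) Only the volume bound needs proof. On a high level of $f$ we have $G\geq C^{-1}$, so $f\circ\Psi_\tau\geq C^{-1}e^\tau$ there. The Jacobian of $\Psi_\tau$ is at most $e^{n\tau}$, because $\Delta f=n-R\le n$.

(3) The function $|\partial h|$ is continuous and vanishes where $h$ does. The identity $\Delta_f|h|^2=|\partial h|^2-d|h|^2$ and a cutoff give $|\partial h|\in L^2(\mu)$. The Bochner formula gives $\Delta_f\log|\partial h|^2\geq1-d$ where $\partial h\ne0$. So Lemma~\ref{lem:compare} applies to $Q=|\partial h|^{2/(d-1)}$.
\end{proof}

By (2), all powers of $f$ are $\mu$-integrable. Hence $\int y\,d\mu=0$ by \eqref{eq:gamma}. The inequalities $d_{ij}>0$ give a constant $\kappa$ with
\begin{equation}\label{eq:kappa}
\alpha_i(c+\kappa\xi)>0\qquad(1\le i\le m).
\end{equation}

\section{Quasi-Regular Soliton Approximation}\label{sec:approx}

In this section $\xi'\in\Xi$ is close to $\xi$. Then $\alpha_i(\xi')>0$ exactly when $\alpha_i(\xi)>0$, and \eqref{eq:kappa} holds for $\xi'$. Constants are uniform in $\xi'$.

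\subsection{Potentials and Compactifications}

A \emph{potential} for $\xi'$ is a smooth $T$-invariant function $\phi$ on $Y$ such that $\hat\xi'\phi=1$ and $e^\phi$ is strictly plurisubharmonic. It is convex along the flow of every $\hat\zeta$. It makes $M'=Y/\exp(\R\hat\xi')\cong\{\phi=0\}$ a Sasakian manifold, with Reeb field $\xi'$, contact form $\eta_\phi$ and $\omega_\phi=\ddb\phi$. For $b\in\fa$ we define on $M'$
\begin{gather*}
\langle b,y_\phi\rangle=\hat b\phi,\qquad t_\phi=\hat c\phi,\qquad\Delta_{\phi,b}=\tr_{\omega_\phi}\ddb-\hat b,\\
m_b(\phi)=e^{-\hat b\phi}\eta_\phi\wedge\omega_\phi^n,\qquad\mu_\phi=e^{-\phi}\iota_{\hat\xi'}|\Omega|^2 .
\end{gather*}
For $b'\in\fa$,
\begin{equation}\label{eq:div}
\mathcal L_{\hat b'}\mu_\phi=-(\hat b'\phi)\mu_\phi,\qquad \mathcal L_{\hat b'}m_b(\phi)=\Delta_{\phi,b}(\hat b'\phi)\,m_b(\phi).
\end{equation}
If $m_b(\phi)=\mu_\phi$, then $M'$ is a soliton with normalized potential function $\hat b\phi+n$. In particular $m_c(\phi_*)=\mu_{\phi_*}=\mu$. Concavity of $\log\det$ gives, for two potentials for $\xi'$,
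\begin{equation}\label{eq:concave}
\Delta_{\phi,b}(\phi-\phi')\le\log\frac{m_b(\phi)}{m_b(\phi')}\le\Delta_{\phi',b}(\phi-\phi').
\end{equation}

Regard $Y$ as a subset of $\C^m$. A model potential is
\[
\psi_{\xi'}(x)=\min_{s\in\R}\Bigl\{\sum_ie^{s\alpha_i(\xi')}|x_i|^2-s\Bigr\}.
\]
It identifies $M'$ with the real algebraic set $\{x\in\operatorname{Spec}\cA:\sum\alpha_i(\xi')|x_i|^2=1\}$, with the standard contact form and the moment map $\sum|x_i|^2\alpha_i$. By \eqref{eq:kappa}, the function $\hat b\psi_{\xi'}+\kappa$ is comparable to $|x|^2$ there, for all $b$ near $c$. So it is proper, and its critical values are uniformly bounded as in \eqref{eq:crit}. Let $\nu_{\xi'}$ be the push-forward of the contact volume to $\fa^*$. It depends weakly continuously on $\xi'$ and is supported in
\begin{equation}\label{eq:support}
\{|y|\le C(\langle c,y\rangle+\kappa)\}.
\end{equation}
It has uniformly polynomial growth, by Crofton's formula for algebraic sets of bounded degree.

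Let $p=(\xi',\Lambda)$ with $\Lambda\geq\Lambda_0$, where $\Lambda_0\geq3$ is fixed and large. Put
\[
v=\xi'-c/\Lambda,\qquad W=(Y\times\C)\setminus(Y_0\times\{0\}),
\]
and let $\hat\theta$ be the radial field on $\C$ with $\hat\theta\log|w|^2=1$. Let $\phi$ be a potential with $t_\phi$ proper and bounded below. Its \emph{cut} is
\begin{equation}\label{eq:cut}
\phi^{\Lambda}(x,w)=\min_{s\in\R}\bigl\{\phi(e^{s\hat v}x)+e^{-s}|w|^2\bigr\}-1 .
\end{equation}
At the minimum, $t_\phi(e^{s\hat v}x)/\Lambda+e^{-s}|w|^2=1$. Now $\Lambda$ exceeds all critical values of $t_\phi$. Also, the forward $\hat c$-orbit of $x$ in $M'$ is unbounded exactly when $x\notin Y_0$, as the monomials $h_{ij}$ formed with $\xi'$ show. So the minimum exists and is nondegenerate on $W$. It follows that the quotient of $W$ by the flows of $\hat\xi'$ and $\hat v-\hat\theta$ is the compact manifold
\[
Z_p\cong\{(x,w)\in M'\times\C:\ t_\phi(x)/\Lambda+|w|^2=1\}.
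\]
Taking $\phi=\psi_{\xi'}$ shows that $Z_p$ varies smoothly with $p$. The fields $J\hat\xi'$ and $J(\hat v-\hat\theta)$ span a transversely holomorphic foliation of $Z_p$.

A \emph{potential on $Z_p$} is a smooth $T\times\mathbb S^1$-invariant function $\phi$ on $W$ with $\hat\xi'\phi=1$ and $(\hat v-\hat\theta)\phi=0$, such that $\ddb\phi$ is a transverse K\"ahler form on $Z_p$. Cuts are examples, since \eqref{eq:cut} is the potential of a K\"ahler reduction. We write $\psi_p$ for the cut of $\psi_{\xi'}$. A potential on $Z_p$ is determined by its restriction to $w=1$, which is a potential on $Y$, and we identify the two. By definition,
\begin{equation}\label{eq:infinity}
\phi(e^{\tau\hat c}x,1)=\phi(x,e^{-\Lambda\tau/2})+\Lambda\tau .
\end{equation}
Since $\gamma(v)=1$, the form $e^{-\phi}|\Omega\wedge dw|^2$ is invariant under $\hat\xi'$ and $\hat v-\hat\theta$. Hence $\mu_\phi$, like $m_b(\phi)$, extends to a smooth positive measure on $Z_p$.

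Analysis of invariant functions on $Z_p$ works as on a compact K\"ahler manifold. Stokes' theorem holds for basic forms, and a transversely elliptic operator becomes elliptic after adding the squares of the two leaf fields. In particular, integration by parts along a segment of potentials shows that the push-forward of $\eta_\phi\wedge\omega_\phi^n$ by $y_\phi$ is the same for all potentials on $Z_p$. For a cut, it is the restriction of the uncut measure to $\{\langle c,y\rangle\le\Lambda\}$. Comparing the cuts of $\psi_\xi$ and $\phi_*$ gives $\nu_\xi=y_*(\eta\wedge\omega^n)$. So $c$ minimizes the strictly convex function $b\mapsto\int e^{-\langle b,y\rangle}d\nu_\xi$. By the uniform polynomial growth and \eqref{eq:support}, there is a unique $c_p\in\fa$ with
\begin{equation}\label{eq:cp}
\int y_\phi\,dm_{c_p}(\phi)=0\quad\text{for all potentials $\phi$ on }Z_p .
\end{equation}
It tends to $c$ as $p\to(\xi,\infty)$, and $|c_p-c|\le Ce^{-\Lambda/2}$ when $\xi'=\xi$. On $Z_p$ we write $m(\phi)=m_{c_p}(\phi)$ and $\Delta_\phi=\Delta_{\phi,c_p}$. A \emph{soliton on $Z_p$} is a potential on $Z_p$ with $m(\phi)=\mu_\phi$.

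\subsection{A Priori Estimates}

Let $E=\{t_{\psi_{\xi'}}\geq s_0\}\subset M'$, with $s_0$ large. It is an end, and we regard its boundary $S$ as a subset of the real algebraic set above. Choose $s_0$ so that $\hat c\phi_*\geq\Lambda_0+2$ on $e^{-\hat c}S$, first for $\xi'=\xi$ with room to spare, and then for all nearby $\xi'$. Fix a compact invariant set $K\subset Y$ whose interior meets $M$ and contains $e^{\tau\hat c}\,\overline{M'\setminus E}$ for $|\tau|\le1$ and all these $\xi'$. Write $\|u\|=\sup_K|u|$.

Call a potential $\phi$ \emph{close} if $\|\phi-\phi_*\|\le1$. By convexity along $\hat c$, a close potential satisfies
\begin{equation}\label{eq:close}
t_\phi\geq\Lambda_0\ \text{ on }E,\qquad\text{and hence}\qquad\phi\geq\psi_{(\xi',\Lambda_0)}-C\ \text{ on }Y .
\end{equation}
For close potentials $\phi$ and $\phi_1$ on $Z_p$ we consider the equation
\begin{equation}\label{eq:twist}
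m(\phi)=e^{-s(\phi-\phi_1)-a}\mu_{\phi_1},\qquad s,a\in[-1,1].
\end{equation}
For $s=1$ and $a=0$ it is the soliton equation.

\begin{lemma}\label{lem:barrier}
Let $\phi$ solve \eqref{eq:twist}, and let $\delta\geq0$. Let $u$ be a smooth invariant function on $E$ which either extends smoothly to the closure of $E$ in $Z_p$, or tends to $+\infty$ at infinity. If $(\Delta_\phi+s)u\le\delta$ on $E$ and $u\geq-\delta$ on $S$, then $u\geq-\delta t_\phi$ on $E$. If moreover $u=\phi-\phi'$ for a potential $\phi'$, then $u\geq-\delta\max(1,t_{\phi'})$ on $E$.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, $\Delta_\phi t_\phi=-st_\phi-(1-s)t_{\phi_1}$. So $B=t_\phi-1$ satisfies $B\geq1$ and $(\Delta_\phi+s)B\le-1$ on $E$. If $u/B$ had a minimum $-\delta'<-\delta$, it would be attained away from $S$. At that point $0\le(\Delta_\phi+s)(u+\delta'B)\le\delta-\delta'$, which is absurd.

For the second assertion, minimize $u$ on the segment of trajectory from $S$ to a point $x$. Either the minimum is attained on $S$, or $\hat cu\le0$ at the minimum point. In the latter case $t_\phi\le t_{\phi'}\le t_{\phi'}(x)$ at that point, and the first assertion applies there.
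\end{proof}

\begin{lemma}\label{lem:schwarz}
Let $\phi$ be a potential on $Z_p$. Let $\phi_0=\psi_{(\xi',\Lambda_1)}$, where $\Lambda_1=\Lambda$ or $\Lambda_0\le\Lambda_1\le\Lambda/2$, and put $\varphi=\phi-\phi_0$. If the weighted Ricci form of $m(\phi)$ is at least $-\omega_\phi-C_0\omega_{\phi_0}$, then
\[
\omega_{\phi_0}\le Ce^{C(\varphi-\inf\varphi)}\omega_\phi ,
\]
where $C$ depends only on upper bounds for $C_0$ and $\Lambda_1$.
\end{lemma}

\begin{proof}
Put $Q=\tr_{\omega_\phi}\omega_{\phi_0}$ and $F=\hat c_p\phi$. The curvature of $\omega_{\phi_0}$, the function $\hat c_p\phi_0$ and its complex Hessian are bounded, since they are smooth on a compact manifold. Also $F\geq-C$ by \eqref{eq:support}. We have
\[
\hat c_pQ=\tr_{\omega_\phi}\ddb(\hat c_p\phi_0)-\langle\ddb F,\omega_{\phi_0}\rangle_{\omega_\phi}.
\]
The Chern--Lu inequality \cite{Lu} therefore gives
\[
\Delta_\phi\log Q\geq Q^{-1}\langle\rho_\phi+\ddb F,\omega_{\phi_0}\rangle_{\omega_\phi}-CQ-C\geq-C'Q-C' .
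\]
Moreover $\Delta_\phi\varphi=n-Q-F+\hat c_p\phi_0\le C-Q$. So for a fixed large $B>2$, the function $Q$ is bounded by a uniform constant at any maximum of $\log Q-B\varphi$. This gives the lemma if a maximum exists, which is clear when $\Lambda_1=\Lambda$.

Let $\Lambda_1\le\Lambda/2$. By \eqref{eq:infinity}, along $S$ the forms $\Psi_\tau^*\omega_{\phi_0}$ are bounded above and the forms $e^{\Lambda\tau}\Psi_\tau^*\omega_\phi$ are bounded below. Also $\varphi=(\Lambda-\Lambda_1)\tau+O(1)$ on $E$. These bounds depend on $\phi$, but they show that $\log Q-B\varphi\to-\infty$ at infinity.
\end{proof}

For a solution of \eqref{eq:twist} the weighted Ricci form is $s\omega_\phi+(1-s)\omega_{\phi_1}\geq-\omega_\phi$, so Lemma~\ref{lem:schwarz} applies. Where $\phi$ is locally bounded, $y_\phi$ is bounded by convexity, and the equation bounds $\omega_\phi^n$ from above. Thus $\omega_\phi$ is bounded on both sides, and $\phi$ is bounded in $C^{1,\alpha}$. The $C^{2,\alpha}$ estimate for H\"older right-hand sides \cite{WaY} and Schauder theory then bound all derivatives. We use this in two forms, in both of which $\phi_1$ is assumed to have the corresponding bounds if $s<1$.
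\begin{enumerate}
\item[(E1)] If $\Lambda$ is bounded, a lower bound for $\phi-\psi_p$ gives $C^\infty$ bounds on $Z_p$. The upper bound is automatic, because $\phi-\psi_p$ is quasi-plurisubharmonic and is bounded on $K$.
\item[(E2)] If $\Lambda\geq2\Lambda_0$, local upper bounds for $\phi$ give $C^\infty_{\mathrm{loc}}(Y)$ bounds and local lower bounds for $\omega_\phi$, independent of $\Lambda$. Here we use \eqref{eq:close} and $\Lambda_1=\Lambda_0$.
\end{enumerate}

\begin{proposition}\label{prop:compact}
Let $\phi_j$ be close solitons on $Z_{p_j}$, where $p_j=(\xi_j,\Lambda_j)\to(\xi',\Lambda)$. If $\Lambda<\infty$, a subsequence converges smoothly to a soliton on $Z_{(\xi',\Lambda)}$. If $\Lambda=\infty$, a subsequence converges in $C^\infty_{\mathrm{loc}}(Y)$ to a potential $\phi$ for $\xi'$ which defines a complete noncompact soliton, with $m_b(\phi)=\mu_\phi$ for $b=\lim c_{p_j}$.
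\end{proposition}

\begin{proof}
For $\Lambda_0\le\Lambda'\le\Lambda_j$ put $u=\phi_j-\psi_{(\xi_j,\Lambda')}$. By \eqref{eq:concave}, $(\Delta_{\phi_j}+1)u\le C(\Lambda')$. Lemma~\ref{lem:barrier} gives
\begin{equation}\label{eq:lower}
\phi_j\geq\psi_{(\xi_j,\Lambda')}-C(\Lambda'),
\end{equation}
with $C(\Lambda')$ locally bounded. The first assertion follows from (E1).

Let $\Lambda=\infty$, and put $f_j=\hat c_{p_j}\phi_j+n$. The identities \eqref{eq:id} hold on the compact manifold $Z_{p_j}$, so its transverse scalar curvature is nonnegative by the minimum principle. Hence $\hat c_{p_j}f_j=|\partial f_j|^2\le f_j$. By convexity, $f_j$ is bounded on $M'\setminus E$. The backward flow of $\hat c_{p_j}$ moves any compact set into $M'\setminus E$ in bounded time, since it is a gradient flow for the model metric and $s_0$ is large. Integrating $\hat c_{p_j}f_j\le f_j$ bounds $f_j$, and then $\phi_j$, from above on compact sets. Now (E2) gives a smooth limit $\phi$ solving the equation.

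By \eqref{eq:lower} and \eqref{eq:infinity}, $\phi(e^{\tau\hat c}x)/\tau\to\infty$ uniformly for $x\in S$. By convexity $t_\phi$ is proper, and by \eqref{eq:support} so is $f'=\hat b\phi+n$. Since $|\partial f'|^2\le f'$, the metric is complete.
\end{proof}

\subsection{Solitons on the Compactifications}

We first keep the Reeb field fixed. We follow the continuity path of Aubin and Tian--Zhu \cite{TZ}, with the orthogonality relation of Bando--Mabuchi \cite{BM}.

\begin{proposition}\label{prop:first}
For all large $\Lambda$ there is a soliton $\phi$ on $Z_{(\xi,\Lambda)}$ with $\|\phi-\phi_*\|\le\Lambda^{-1/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the approximate solution.} Let $\phi_1$ be the cut of $\phi_*$, and put $t_1=t_{\phi_1}$. Then $\phi_1\le\phi_*$, and $\phi_1-\phi_*=O(\Lambda^{-1})$ in $C^\infty_{\mathrm{loc}}$. For $w=1$, the minimum in \eqref{eq:cut} is attained at $s(x)=-\log(1-t_1/\Lambda)$. With $\Theta(x)=e^{s(x)\hat v}x$ we have
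\[
t_1=t\circ\Theta,\qquad\phi_1=\phi_*\circ\Theta-t_1/\Lambda,\qquad m_c(\phi_1)=\Theta^*\mu .
\]
The last identity holds because the reduced form is $\Theta^*\omega$. On $E$ we have $s(x)\geq0$. So, by convexity of $\phi_*$ along $\hat v$,
\begin{equation}\label{eq:cutnear}
t_1\le t\ \text{ on }E,\qquad\phi_*-\phi_1\le t/\Lambda\ \text{ on }E\cap\{t\le\Lambda\}.
\end{equation}
Next, $\Theta^*|\Omega|^2=e^s(1+\hat vs)|\Omega|^2$. Differentiating $1-t\circ\Theta/\Lambda=e^{-s}$ along $\hat v$ determines $\hat vs$, and gives
\[
\frac{m_c(\phi_1)}{\mu_{\phi_1}}=\frac{e^{-t_1/\Lambda}}{1-t_1/\Lambda+\Lambda^{-2}|\partial f|^2\circ\Theta}.
\]
Use $e^x(1-x)\le1$ and $|\partial f|^2\circ\Theta\le\Lambda+n$. Note also that $|\langle c_p-c,y_\phi\rangle|\le C/\Lambda$ for every potential on $Z_p$. We obtain
\begin{equation}\label{eq:error}
\chi:=\log\frac{m(\phi_1)}{\mu_{\phi_1}}\geq-\frac C\Lambda .
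\end{equation}
If $\phi$ solves \eqref{eq:twist} with this $\phi_1$, then
\begin{equation}\label{eq:diff}
\log\frac{m_c(\phi)}{m_c(\phi_*)}=-s(\phi-\phi_*)-a+(1-s)(\phi_*-\phi_1)+\langle c_p-c,y_\phi\rangle .
\end{equation}
So \eqref{eq:concave}, \eqref{eq:error} and $\phi_1\le\phi_*$ give
\begin{equation}\label{eq:two}
(\Delta_f+s)(\phi-\phi_*)\geq-|a|-\frac C\Lambda,\qquad(\Delta_\phi+s)(\phi-\phi_1)\le|a|+\frac C\Lambda .
\end{equation}
Moreover $\phi-\phi_*\to-\infty$ at infinity in $M$, because $t_\phi\le\Lambda$.

\emph{Step 2: the path.} For $s=-1$ and $a=0$ a solution exists, by the continuity method for $m(\phi)=e^{\phi-\phi_1-\vartheta\chi}m(\phi_1)$, $0\le\vartheta\le1$. Indeed, the linearization $\Delta_\phi-1$ is invertible, the maximum principle bounds $\phi-\phi_1$, and Lemma~\ref{lem:schwarz} gives the higher estimates. For this solution, \eqref{eq:two} and the maximum principle give
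\[
\phi_1-C/\Lambda\le\phi\le\phi_*+C/\Lambda .
\]

Fix $x_0\in K$. A constant can be moved between $\phi$ and $a$, so we impose $\phi(x_0)=\phi_*(x_0)$ and treat $a$ as an unknown. Define the \emph{size} of a solution to be $\|\phi-\phi_*\|+|a|$, and put $\varepsilon=\Lambda^{-1/2}$. At $s=-1$ the size is less than $\varepsilon$. For $s<1$ the weighted Ricci form exceeds $s\omega_\phi$, so the nonzero eigenvalues of $-\Delta_\phi$ exceed $s$ by the Bochner formula. Hence the linearization $(u,a)\mapsto(\Delta_\phi+s)u+a$ is invertible on $\{u(x_0)=0\}$, and the solution can be continued locally in $s$.

While the size is at most $\varepsilon$, we claim that
\begin{equation}\label{eq:pinch}
\phi_1-C\varepsilon t_1\le\phi\le\phi_*+C\varepsilon t\qquad\text{on }E .
\end{equation}
The lower bound is Lemma~\ref{lem:barrier}. The upper bound follows in the same way from the first inequality of \eqref{eq:two}, with the barrier $t-1$. By (E1), the path either reaches $s=1$ with size at most $\varepsilon$, or has size exactly $\varepsilon$ at some $s<1$. In the first case $\phi+a$ is the required soliton.

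\emph{Step 3: the second case does not occur for large $\Lambda$.} Otherwise it occurs along a sequence $\Lambda\to\infty$. By \eqref{eq:pinch} and (E2), $\phi\to\phi_*$ in $C^\infty_{\mathrm{loc}}$. The functions $(\phi-\phi_*)/\varepsilon$ are locally bounded. By \eqref{eq:diff} they satisfy linear elliptic equations whose coefficients converge. Along a subsequence they converge smoothly to a function $u$, while $s\to s_\infty$ and $a/\varepsilon\to a_\infty$. The limit satisfies
\[
\Delta_fu+s_\infty u+a_\infty=0,\qquad|u|\le Cf,\qquad u(x_0)=0,\qquad\|u\|+|a_\infty|=1 .
\]
If $s_\infty<1$, then $u$ is constant by Lemma~\ref{lem:poincare}. So $u=0$ and $a_\infty=0$, a contradiction.

If $s_\infty=1$, the same lemma gives $u+a_\infty=\langle b,y\rangle$. Integrating Lie derivatives over $Z_p$ gives $\int y_{\phi_1}d\mu_{\phi_1}=0$ and $\int(sy_\phi+(1-s)y_{\phi_1})\,dm(\phi)=0$. Since $s<1$, \eqref{eq:cp} yields
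\begin{equation}\label{eq:orth}
\int y_{\phi_1}\,\frac{e^{-q}-1}{\varepsilon}\,d\mu_{\phi_1}=0,\qquad q=s(\phi-\phi_1)+a .
\end{equation}
On $E$, \eqref{eq:cutnear} and \eqref{eq:pinch} give $q\geq-C\varepsilon t$ and $\min(1,q)\le C\varepsilon t$. Also $|y_{\phi_1}|\le Ct\le Ce^\tau$. So the measure integrated in \eqref{eq:orth} is bounded by $Ce^{2\tau}(\mu_{\phi_1}+m(\phi))$. By \eqref{eq:close}, both of these measures have density at most $Ce^{-3\tau}$ on $E=S\times[0,\infty)$. Dominated convergence gives $\int y\langle b,y\rangle\,d\mu=0$, so $b=0$. Again $u=0$ and $a_\infty=0$, a contradiction.
\end{proof}

We now let $p$ vary. Call a function $u$ on $Y$ \emph{centered} if $\int_{K\cap M}uy\,d\mu=0$. The function $\langle b,y\rangle$ is centered only for $b=0$. For $0<\varepsilon\le1$, let $\mathcal M_\varepsilon(p)$ be the set of solitons $\phi$ on $Z_p$ such that $\phi-\phi_*$ is centered and $\|\phi-\phi_*\|\le\varepsilon$.

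\begin{lemma}\label{lem:isolated}
There is $\varepsilon>0$ with the following property. If $p_j\to(\xi,\infty)$ and $\phi_j\in\mathcal M_\varepsilon(p_j)$, then $\phi_j\to\phi_*$ in $C^\infty_{\mathrm{loc}}(Y)$. Moreover, for large $j$, the operator $\Delta_{\phi_j}+1$ annihilates no nonzero centered invariant function on $Z_{p_j}$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of limits of sequences $\phi_j\in\mathcal M_1(p_j)$ with $p_j\to(\xi,\infty)$. By Proposition~\ref{prop:compact}, it is compact in $C^\infty_{\mathrm{loc}}$ and consists of complete solitons with $m_c(\phi)=\mu_\phi$. For the first assertion it suffices to show that $\mathcal F\setminus\{\phi_*\}$ does not contain elements with $\|\phi-\phi_*\|$ arbitrarily small.

Let $\phi\in\mathcal F$ and $\varphi=\phi-\phi_*$. By \eqref{eq:concave}, $(\Delta_f+1)\varphi\geq0\geq(\Delta_{\phi,c}+1)\varphi$. By \eqref{eq:flow} for both solitons, $\varphi=O(e^\tau)$ on $E$. Lemma~\ref{lem:compare}, applied on each soliton, gives
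\[
-\|\varphi\|\,t_\phi\le\varphi\le\|\varphi\|\,t\qquad\text{on }E .
\]
In particular $\|\varphi\|=0$ only if $\phi=\phi_*$. Suppose that $0<\|\varphi\|\to0$ along a sequence in $\mathcal F$. Then $\phi\to\phi_*$ smoothly on compact sets, and a subsequence of $\varphi/\|\varphi\|$ converges to a centered solution of $\Delta_fu=-u$ with $|u|\le Cf$ and $\|u\|=1$. This contradicts Lemma~\ref{lem:poincare}.

If $u_j\neq0$ is centered and $(\Delta_{\phi_j}+1)u_j=0$, then $|u_j|\le\|u_j\|t_{\phi_j}$ on $E$ by Lemma~\ref{lem:barrier}. A limit of $u_j/\|u_j\|$ gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Fix $\varepsilon$ as in Lemma~\ref{lem:isolated}. For small $\delta$ consider the connected set
\[
\mathcal U=\{(\xi',\Lambda):\ \xi'\in\Xi,\ |\xi'-\xi|<\delta,\ \Lambda>1/\delta\}.
\]
By that lemma, if $p\in\mathcal U$ and $\phi\in\mathcal M_\varepsilon(p)$, then $\|\phi-\phi_*\|<\varepsilon$ and $\Delta_\phi+1$ is injective on centered functions. We show that the set of $p\in\mathcal U$ with $\mathcal M_\varepsilon(p)\ne\emptyset$ is nonempty, closed and open.

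The solitons of Proposition~\ref{prop:first} converge smoothly to $\phi_*$ on compact sets, by \eqref{eq:pinch} and (E2). Composition with $e^{\hat b}$, $b\in\fa$, preserves the soliton equation, and the derivative of $\phi_*\circ e^{\hat b}$ at $b=0$ is $\langle b,y\rangle$. By the inverse function theorem, a small $b$ makes $\phi\circ e^{\hat b}-\phi_*$ centered. So the set is nonempty. It is closed by Proposition~\ref{prop:compact}.

For openness, let $\phi\in\mathcal M_\varepsilon(p)$. The kernel of $\Delta_\phi+1$ contains the functions $\langle b,y_\phi\rangle$. It consists of them, because the centered functions have codimension $\dim\fa$. By self-adjointness,
\[
(u,b)\longmapsto(\Delta_\phi+1)u-\langle b,y_\phi\rangle
\]
is an isomorphism from $\{\text{centered invariant }C^{2,\alpha}\text{ functions}\}\times\fa$ onto the invariant $C^\alpha$ functions. This is the linearization of $\log(m_b(\phi)/\mu_\phi)$ in $(\phi,b)$. The implicit function theorem gives solutions for nearby $p$, and they have $b=c_p$ by \eqref{eq:div} and \eqref{eq:cp}.

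Thus $\mathcal M_\varepsilon(p)\neq\emptyset$ for all $p\in\mathcal U$. Fix $\xi'$ and let $\Lambda\to\infty$. Proposition~\ref{prop:compact} gives a potential $\phi_{\xi'}$ defining a complete noncompact soliton. By Lemma~\ref{lem:isolated} and a diagonal argument, $\phi_{\xi'}\to\phi_*$ in $C^\infty_{\mathrm{loc}}(Y)$ as $\xi'\to\xi$, and the soliton vectors tend to $c$. The projections of $M$ to $\{\phi_{\xi'}=0\}$ along $\hat\xi'$ are embeddings on larger and larger compact sets, and they realize the smooth pointed convergence.
\end{proof}

\section{Structure Theorem for Irregular Sasaki--Ricci Shrinkers}\label{sec:irr}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Let $M$ be nonflat. The set $\Xi$ is a convex polyhedron in the rational hyperplane $\{\gamma=1\}$, which has positive dimension because $c\neq0$. If $\alpha_i(\xi)=0$, then $\alpha_i(c)>0$ by \eqref{eq:kappa}. So $\xi-\delta c$ is an interior point of $\Xi$ for small $\delta>0$. Hence the rational vectors are dense in $\Xi$, and so are the vectors whose flow is dense in $T$. Theorem~\ref{thm:deform} gives both assertions.

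In the flat case use Proposition~\ref{prop:flat}. The suspensions $M_{I,\ell}$ converge to $\mathbb H_n$ as $\ell\to\infty$, and $M_{A_j,\ell}\to M_{A,\ell}$ for matrices $A_j\to A$ of finite order. This is the computation of \cite[Proposition~5.2]{CLQ2}, in which $n$ plays no role.
\end{proof}

The only place where the classification of surfaces still has to be replaced is the bound on Reeb periods.

\begin{lemma}\label{lem:period}
A complete noncompact nonflat quasi-regular soliton with $\lambda=2$ and developable leaf space has generic Reeb period $L\le4\pi n$.
\end{lemma}

\begin{proof}
The universal orbifold cover $Z$ of the leaf space is a complete smooth shrinker. The pulled-back circle bundle has integral Euler class $[\omega]/L=2\pi c_1(Z)/L$. By \cite[Theorem~3.1]{SZ}, there is a projective morphism with connected fibers from $Z$ onto a normal affine cone, for which $-K_Z$ is relatively ample. If it were an isomorphism, $Z$ would be contractible, and $R\equiv0$ by Lemma~\ref{lem:exact}. So it has a fiber of positive dimension. By Kawamata's bound on extremal rays \cite{Kaw}, some rational curve $C$ has $0<-K_Z\cdot C\le2n$. The Euler number $2\pi(-K_Z\cdot C)/L$ is a positive integer, which gives the bound.
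\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
We follow the scheme of \cite[Section~5]{CLQ2}. By Proposition~\ref{prop:flat}, (3) and (4) are equivalent. The models in (4) satisfy (1) and (5). They satisfy (2) because the approximations just described have leaf spaces $[\C^n/\langle A_j\rangle]$.

(1)$\Rightarrow$(3). The submersion is Riemannian with complete total space, so it is a fiber bundle. Circle fibers would make $M$ quasi-regular. So the lifted Reeb flow is a free proper $\R$-action, and Proposition~\ref{prop:flat} gives $R\equiv0$.

(5)$\Rightarrow$(3). If $M$ is nonflat, then $\pi_1(M)$ is finite. The minimum set of $f$ is then a compact Sasakian submanifold \cite[Proposition~5.4]{CLQ2}, and so it contains a closed Reeb orbit \cite{BG}.

(2)$\Rightarrow$(3). If $M$ is nonflat, so are almost all members of the approximation. Their generic periods are bounded by Lemma~\ref{lem:period}. A smooth limit of quasi-regular Sasakian manifolds with bounded generic periods is quasi-regular \cite[Lemma~5.1]{CLQ2}, contrary to the hypothesis.

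If the conditions fail, take the approximation given by Theorem~\ref{thm:deform} with rational $\xi'\to\xi$. Since (2) fails, only finitely many of its members are developable.
\end{proof}

\section{Naber-Type Global Splitting Theorem}\label{sec:split}

By Proposition~\ref{prop:flat}, it suffices to prove Theorem~\ref{thm:split} for nonflat $M$. So let $\rho\geq0$ and $R>0$. We construct the function which will be $|z|^2$, and show that it gives equality in \eqref{eq:poincare}.

\subsection{The Limit of the Soliton Flow}

For $\tau\ge0$ put
\[
\omega_\tau=e^{-\tau}\Psi_\tau^*\omega,\qquad\sigma_\tau=e^{-\tau}f\circ\Psi_\tau,\qquad q_\tau=\int_0^\tau R\circ\Psi_s\,ds,\qquad \varphi_\tau=\int_0^\tau e^{s-\tau}\sigma_s\,ds .
\]
By \eqref{eq:id}, $\partial_\tau\omega_\tau=-e^{-\tau}\Psi_\tau^*\rho\le0$ and $\partial_\tau\sigma_\tau=-e^{-\tau}R\circ\Psi_\tau\le0$. Moreover
\begin{equation}\label{eq:flowid}
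\begin{gathered}
|\partial\sigma_\tau|^2_{\omega_\tau}\le\sigma_\tau,\qquad\omega_\tau=e^{-\tau}\omega+\ddb\varphi_\tau,\\
\omega_\tau^n=e^{-q_\tau}\omega^n,\qquad\ddb q_\tau=\Psi_\tau^*\rho-\rho\geq-\rho .
\end{gathered}
\end{equation}
Since $\nabla^TR^T=2\Ric^T(\nabla^Tf)$, the function $R$ is nondecreasing along $\Psi_\tau$. Write $R_\infty=\lim R\circ\Psi_\tau\in(0,\infty]$.

The functions $\sqrt{\sigma_\tau}$ are uniformly Lipschitz. So $\sigma_\tau$ and $\varphi_\tau$ converge locally uniformly to a function $\sigma\geq0$, and
\begin{equation}\label{eq:sigma}
\sigma\circ\Psi_\tau=e^\tau\sigma,\qquad|\partial\sigma|^2\le\sigma,\qquad0\le\ddb\sigma\le\omega,\qquad0\le f-\sigma\le R_\infty .
\end{equation}
Lemma~\ref{lem:mono}(2) gives $G\le C\sigma$, so $\sigma$ is proper. For a monomial as in Lemma~\ref{lem:mono}(3),
\begin{equation}\label{eq:base}
|\partial h|^2_{\omega_\tau}=e^{(1-d)\tau}|\partial h|^2\circ\Psi_\tau\le C\sigma_\tau^{d-1}\le Cf^{d-1}.
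\end{equation}

\begin{lemma}
No generator has $\alpha_i(\xi)<0$.
\end{lemma}

\begin{proof}
Otherwise both signs occur, and the exponent vectors of the monomials span the hyperplane $\sum e_i\alpha_i(\xi)=0$. At a point $x$ where no $h_i$ vanishes, the forms $\partial h$ then span the transverse cotangent space. By \eqref{eq:base}, $\omega_\tau\geq C^{-1}\omega$ at $x$ for all $\tau$. Hence $\tau R(x)\le q_\tau(x)\le C$ for all $\tau$, contrary to $R>0$.
\end{proof}

By Theorem~\ref{thm:alg}, the generators with $\alpha_i(\xi)=0$ therefore define a proper, transversely holomorphic map $\pi$ from $M$ onto an affine variety $B$. Let $k=\dim B\geq1$. Over a dense Zariski open subset of $B$, the map $\pi$ is a submersion whose fibers are compact Sasakian manifolds of dimension $2(n-k)+1$. The plurisubharmonic function $\sigma$ is locally constant on these fibers.

\subsection{Convexity and Rigidity}

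For $\beta>0$ put $I(\beta)=\int_Me^{-(\beta-1)\sigma}d\mu$. It is finite, because $\sigma\le f$ and the volume growth is polynomial.

\begin{lemma}\label{lem:lowerI}
$I(\beta)\geq C^{-1}\beta^{-k}$ for all $\beta>0$.
\end{lemma}

\begin{proof}
The fiber $\pi^{-1}(0)$ is nonempty, compact and invariant under $\Psi_\tau$, so $\sigma$ vanishes on it. Its complex codimension is at most $k$, and $\sqrt\sigma$ is Lipschitz. Integrating over a tube of radius $\beta^{-1/2}$ near one of its smooth points gives the bound for $\beta\geq1$.

For $\beta<1$, choose a small ball $U$ in the smooth part of $B$, over whose closure $\pi$ is a submersion and no coordinate vanishes. Let $\mathcal N$ be a component of $\pi^{-1}(U)$, with fibers $N_b$. By \eqref{eq:base}, $\omega_\tau\geq C^{-1}\pi^*\omega_U$ on $\mathcal N$, for a fixed K\"ahler form $\omega_U$. Thus $\omega_\tau^n\geq C^{-1}\pi^*\omega_U^k\wedge\omega_\tau^{n-k}$. By \eqref{eq:flowid} and Stokes' theorem,
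\begin{equation}\label{eq:fiber}
\int_{N_b}e^{-q_\tau}\,\eta\wedge\omega^{n-k}\geq C^{-1}\int_{N_b}\eta\wedge\omega_\tau^{n-k}\geq C^{-1}e^{-(n-k)\tau},
\end{equation}
uniformly for $b\in U$.

On the compact manifold $N_b$, the basic functions $q_\tau$ are uniformly quasi-plurisubharmonic. The H\"ormander--Tian estimate \cite{Tia}, applied in foliation charts, gives $0<a_b\le1$ and $C_b$ such that
\[
\int_{N_b}e^{-a_b(q_\tau-\sup_{N_b}q_\tau)}\,\eta\wedge\omega^{n-k}\le C_b\qquad\text{for all }\tau .
\]
Since $q_\tau\geq0$, we have $e^{-q_\tau}\le e^{-a_bq_\tau}$. So \eqref{eq:fiber} gives $a_b\sup_{N_b}q_\tau\le(n-k)\tau+C_b'$, and hence $R_\infty\le(n-k)/a_b$ on $N_b$.

The function $b\mapsto\sup_{N_b}R_\infty$ is thus finite and lower semicontinuous. So it is bounded on a set $U_0\subset U$ of positive measure. Let $\mathcal N_0\subset\mathcal N$ be the preimage of $U_0$. By \eqref{eq:sigma}, $f-\sigma$ is bounded on $\Psi_\tau(\mathcal N_0)$, uniformly in $\tau$. For $\beta=e^{-\tau}$, the function $\beta\sigma$ is also bounded there. Hence, by \eqref{eq:fiber},
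\[
I(\beta)\geq C^{-1}\int_{\Psi_\tau(\mathcal N_0)}\eta\wedge\omega^n=C^{-1}e^{n\tau}\int_{\mathcal N_0}e^{-q_\tau}\,\eta\wedge\omega^n\geq C^{-1}e^{k\tau}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:convex}
The function $\theta\mapsto-\log I(e^\theta)$ is convex on $\R$.
\end{lemma}

\begin{proof}
Fix $\beta>0$. For large $\tau$, the form
\[
\omega'=\omega+(\beta-1)\ddb\varphi_\tau=\bigl(1-(\beta-1)e^{-\tau}\bigr)\omega+(\beta-1)\omega_\tau
\]
is uniformly equivalent to $\omega$, and $\omega'\geq(\beta-(\beta-1)e^{-\tau})\omega_\tau$. Both facts follow from $0<\omega_\tau\le\omega$. Apply \eqref{eq:poincare} with $\varphi=(\beta-1)\varphi_\tau$ and $u=\sigma_\tau$, and use $|\partial\sigma_\tau|^2_{\omega_\tau}\le\sigma_\tau$. Since $0\le\varphi_\tau,\sigma_\tau\le f$, we may let $\tau\to\infty$ by dominated convergence. We get $\beta\Var_\beta\sigma\le\mathbb E_\beta\sigma$, where the mean and variance refer to the normalization of $e^{-(\beta-1)\sigma}\mu$. The second derivative of $-\log I(e^\theta)$ at $e^\theta=\beta$ is $\beta\mathbb E_\beta\sigma-\beta^2\Var_\beta\sigma\geq0$.
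\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
\emph{Step 1: equality.} By Lemmas~\ref{lem:lowerI} and~\ref{lem:convex}, the function $-\log I(e^\theta)-k\theta$ is convex and bounded above on $\R$. So it is constant. Its first two derivatives at $\theta=0$ give $\mathbb E_1\sigma=\Var_1\sigma=k$. Therefore
\[
k=\Var_1\sigma\le\mathbb E_1|\partial\sigma|^2\le\mathbb E_1\sigma=k .
\]
By Lemma~\ref{lem:poincare}, $\sigma=k+\langle b,y\rangle$ for some $b\in\fa$. In particular $\sigma$ is smooth and $|\partial\sigma|^2=\sigma$. From $\Delta_f\sigma=k-\sigma$ and $\hat c\sigma=\sigma$ we get $\Delta\sigma=k$.

The form $\omega_{\mathcal H}=\ddb\sigma$ has eigenvalues in $[0,1]$ and trace $k$. It has rank at most $k$, since on a dense open set it is locally pulled back from $B$. So it is the restriction of $\omega$ to a complex subbundle $\mathcal H\subset\ker\eta$ of rank $k$. Let $\mathcal V$ be the orthogonal complement, and write $g^T=g_{\mathcal H}+g_{\mathcal V}$.

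\emph{Step 2: $\mathcal H$ is parallel and flat.} We work on local leaf spaces. Both distributions are integrable, being the kernels of the closed forms $\omega-\omega_{\mathcal H}$ and $\omega_{\mathcal H}$. The tensor $g_{\mathcal H}$ is invariant along $\mathcal V$, again because it is locally a pullback on a dense set. So the leaves of $\mathcal H$ are totally geodesic.

Since $\hat b\sigma=|\partial\sigma|^2=\sigma$, we have $\mathcal L_{\hat b}\omega=\omega_{\mathcal H}=\mathcal L_{\hat b}\omega_{\mathcal H}$. Thus the flow $e^{\tau\hat b}$ preserves $g_{\mathcal V}$ and multiplies $g_{\mathcal H}$ by $e^\tau$. The second fundamental form of $\mathcal V$ is given by the tensor $(\mathcal L_Xg_{\mathcal V})(V,V')$, where $X\in\mathcal H$ and $V,V'\in\mathcal V$. This tensor is invariant under the flow, so its norm at $e^{\tau\hat b}x$ is $e^{-\tau/2}$ times its norm at $x$. As $\tau\to-\infty$ the point stays in a compact sublevel of $\sigma$, so the tensor vanishes. Hence $g^T$ is locally a product. The curvature of the $\mathcal H$-factor scales by $e^{-\tau}$, and it vanishes for the same reason.

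\emph{Step 3: the Heisenberg product.} On the finite universal cover $\widehat M$, choose a parallel unitary frame of $\mathcal H$. We have $\operatorname{Hess}^T\sigma=2g_{\mathcal H}$ and $|\nabla^T\sigma|^2=4\sigma$, which imply $\nabla^T\sigma\in\mathcal H$. The components $z=(z_1,\dots,z_k)$ of $\frac12\nabla^T\sigma$ are therefore basic functions with parallel differentials, and
\[
g_{\mathcal H}=|dz|^2,\qquad\sigma=|z|^2 .
\]
By \eqref{eq:sol}, the $\mathcal H$-component of $\nabla^T(f-\sigma)$ is parallel. It is orthogonal to $\nabla^T\sigma$ everywhere, since $\hat c\sigma=|\partial\sigma|^2$. So it is zero.

The set $N=\{z=0\}$ is a compact Sasakian submanifold. With the potential $f|_N$ it is a soliton, and it has $\Ric^T\geq0$. The contact vector fields with Hamiltonians $\operatorname{Re}z_j$ and $\operatorname{Im}z_j$ are complete infinitesimal automorphisms of the Sasakian structure. They translate $z$ and preserve $f-\sigma$. Their flows identify $\widehat M$ with $\C^k\times_{\mathrm H}N$; this is the construction of \cite[Theorem~6.1(1)]{CLQ2}, applied to each $z_j$ in turn. Finally, $N$ is simply connected because $\widehat M$ is, and $k<n$ because $R>0$.
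\end{proof}

\end{document}
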